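\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hM}{\widehat{\mathfrak{M}}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\p}{\partial}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\Nil}{Nil}
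\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the Fredholm theorem on ALG$^*$ manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Fredholm theorem of Chen, Viaclovsky and Zhang for the Hodge Laplacian on ALG$^*$ manifolds, including the asymptotics of harmonic forms. The weighted estimate is reduced to Plancherel's theorem on a flat cylinder. The asymptotics are reduced to Laurent series in the plane, by writing harmonic forms as derivatives of polyharmonic functions. We then reprove their applications. First, we construct harmonic functions with prescribed growth. Next, we represent the first cohomology by harmonic forms. Finally, we show that ALG$^*$ gravitational instantons admit coordinates of order $2$.
\end{abstract}

\maketitle
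\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the Hodge Laplacian on complete four-manifolds with an end of type ALG$^*$, one of the six kinds of end in the classification of hyperk\"ahler gravitational instantons \cite{SZ}. We start with the definitions, which are those of \cite{CVZ}. For $\nu\in\ZZ_+$, let $\Nil^3_\nu$ be the quotient of the Heisenberg group $\RR^3$, with product
\[
\theta\cdot\theta'=(\theta_1+\theta_1',\ \theta_2+\theta_2',\ \theta_3+\theta_3'+\theta_2\theta_1'),
\]
by the left action of $2\pi\ZZ\times2\pi\ZZ\times4\pi^2\nu^{-1}\ZZ$. Put $b=\nu/2\pi$ and $\Theta=b(d\theta_3-\theta_2d\theta_1)$.

\begin{definition}[Model space]
Let $\kappa_0\in\RR$ and $V=\kappa_0+b\log r$, and let $V(R_0)>1$. The model space is $\hM=(R_0,\infty)\times\Nil^3_\nu$, with the metric
\[
g_0=V(dr^2+r^2d\theta_1^2+d\theta_2^2)+V^{-1}\Theta^2.
\]
We write $z=x+\ii y=re^{\ii\theta_1}$ and $\fs=rV^{1/2}$, and we use the orthonormal coframe
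\[
E^1=V^{1/2}dx,\quad E^2=V^{1/2}dy,\quad E^3=V^{1/2}d\theta_2,\quad E^4=V^{-1/2}\Theta.
\]
\end{definition}

\begin{definition}[ALG$^*$ manifold]\label{d:ALG}
Let $\Gamma$ be a finite group of isometries acting freely on $\hM$. A complete connected manifold $(X,g)$ is ALG$^*_\nu$-$\Gamma$ of order $\fn>0$ if there are a constant $L>0$ and a diffeomorphism $\Phi$ from $\hM/\Gamma$ to the complement of a compact subset of $X$ such that
\[
|\nabla^k(\Phi^*g-L^2g_0)|=O(\fs^{-k-\fn})\quad\text{for all }k\ge0.
\]
\end{definition}

After scaling we always take $L=1$. We identify tensors on the end with their lifts to $\hM$, and extend $\fs$ to a smooth positive function on $X$. At infinity it is comparable to the distance from a point. The set $\{r\le R\}\subset X$ is understood to contain the compact part.

Such metrics go back to \cite{CK}, and further examples were constructed in \cite{Hein}. Weighted estimates on related ends can be found in \cite{Bartnik,LM,HHM,Minerbe,CC}, and more recently in \cite{MZ,FHN}. The Hodge Laplacian on ALG$^*$ manifolds was analyzed by Chen, Viaclovsky and Zhang \cite{CVZ}. Salm \cite{Salm} later treated the scalar Laplacian on all non-ALE Gibbons--Hawking ends at once. Our purpose is to give a shorter proof of the Fredholm theorem of \cite{CVZ} and of its applications.

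To state it, define
\[
\|\omega\|^2_{W^{k,2}_\mu}=\sum_{m=0}^k\int|\fs^{m-\mu-1}\nabla^m\omega|^2\dvol,\qquad L^2_\mu=W^{0,2}_\mu,
\]
and let $\cH^p_\mu$ be the space of $p$-forms in $L^2_\mu(X)$ annihilated by the Hodge Laplacian $\Delta_g$. For $q\in\ZZ$, let $\cP_q$ be the complex span of the forms
\[
z^j\bar z^{\,q-j}\,V^{m/2}E^I,\qquad j,m\in\ZZ,\quad I\subset\{1,2,3,4\},
\]
where $E^I$ is the wedge product of the $E^i$ with $i\in I$. Let $\cZ^p_q$ be the space of $g_0$-harmonic $p$-forms in $\cP_q$.

\begin{theorem}\label{t:main}
Let $(X,g)$ be $\mathrm{ALG}^*_\nu$-$\Gamma$ of order $\fn>0$, and let $\mu\in\RR\setminus\ZZ$. There is $R=R(X,\mu)$ such that the following hold for $p$-forms, for all $0\le p\le4$ and $k\ge0$.
\begin{enumerate}
\item There is $C=C(X,\mu,k)$ such that every $\omega\in W^{k+2,2}_\mu(X)$ satisfies
\[
\|\omega\|_{W^{k+2,2}_\mu}\le C\big(\|\Delta_g\omega\|_{W^{k,2}_{\mu-2}}+\|\omega\|_{L^2(r\le3R)}\big).
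\]
\item The operator $\Delta_g:W^{k+2,2}_\mu(X)\to W^{k,2}_{\mu-2}(X)$ is Fredholm. Its range consists of the forms $\omega$ with $\int_X\langle\omega,\eta\rangle\dvol_g=0$ for all $\eta\in\cH^p_{-\mu}$.
\item Every $\omega\in W^{k,2}_{\mu-2}(X)$ agrees on $\{r\ge2R\}$ with $\Delta_g\xi$ for some $\xi\in W^{k+2,2}_\mu(X)$.
\item Let $0<\delta<\fn$, and let $\omega\in W^{k,2}_\mu(X)$ be harmonic outside a compact set. Then there are $\omega_q\in\cZ^p_q$, indexed by the integers $\mu-\delta\le q<\mu$, such that near infinity $\omega-\sum\omega_q\in W^{l,2}_{\mu-\delta}$ for every $l$. In particular, $\omega\in W^{k,2}_{\mu-\delta}(X)$ if there is no such integer.
\end{enumerate}
\end{theorem}

This is \cite[Proposition~4.5]{CVZ}, except that there (4) also assumes $\delta<1$, and the spaces $\cZ^p_q$ are introduced by tabulating bases; see Remark~\ref{r:dim}. The applications below are \cite[Theorems 1.3, 1.5, 1.10]{CVZ} and their corollaries. The first concerns harmonic functions.

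\begin{theorem}\label{t:functions}
Let $X$ be as above. If $k\in\ZZ_+$, $z^k$ is $\Gamma$-invariant and $0<\epsilon<\min\{k,\fn\}$, then $X$ carries a harmonic function $h_k=z^k+O(\fs^{k-\epsilon})$.
\end{theorem}

\begin{corollary}\label{c:gamma}
If $\Ric_g\ge0$, then $\Gamma\neq\{e\}$.
\end{corollary}

The second is a Hodge theorem in degree one. Let $\cW^1$ be the space of $\Gamma$-invariant real multiples of $d\theta_2$.

\begin{theorem}\label{t:hodge}
Let $X$ be as above and $0<\epsilon<\min\{1,\fn\}$. Each class in $H^1_{dR}(X)$ has exactly one coclosed representative of the form $\omega_0+O(\fs^{-\epsilon})$ with $\omega_0\in\cW^1$.
\end{theorem}

\begin{corollary}\label{c:betti}
If $\Ric_g\ge0$, then $H^1_{dR}(X)=0$.
\end{corollary}

For the third, let $\omega_1,\omega_2,\omega_3$ be the model K\"ahler forms \eqref{e:triple}. When $\nu$ is even, they are preserved by the free involution $\iota(r,\theta)=(r,\theta_1+\pi,-\theta_2,-\theta_3)$.

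\begin{definition}
An ALG$^*$ gravitational instanton of order $\fn$ is a hyperk\"ahler manifold as in Definition~\ref{d:ALG}, with $\nu$ even and $\Gamma=\{e,\iota\}$, whose K\"ahler forms satisfy $|\nabla^k(\Phi^*\omega_i^X-\omega_i)|=O(\fs^{-k-\fn})$ for all $k\ge0$.
\end{definition}

\begin{theorem}\label{t:order}
An $\mathrm{ALG}^*$ gravitational instanton of order $\fn>0$ has order $2$ with respect to some other diffeomorphism $\Phi'$ from the same model.
\end{theorem}

\subsection{The method and its sources}
The main simplification is Lemma~\ref{l:poly}. In \cite{CVZ}, the asymptotics of harmonic forms come from a long appendix, which solves the separated equations one type of form at a time, and from an estimate for the resulting infinite series. We instead invert the Laplacian once or twice. Since the self-dual forms have a parallel basis, this expresses any harmonic form of polynomial growth through derivatives of polyharmonic \emph{functions}, which Laurent series describe. The device is in the spirit of Hertz potentials \cite{Penrose} and of Almansi's expansion \cite{Almansi}.

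The weighted estimate follows a known plan. The splitting into a fibre average and a remainder is used in \cite{Minerbe,CVZ,Salm}, rescaled local covers are used in \cite{Salm}, and the Fourier argument on a cylinder is classical \cite{LM}. Rapid decay of the remainder is also familiar on ALF ends \cite{KO}. We arrange these ideas so that a single absorption replaces the Hardy inequalities and the dyadic argument of \cite{CVZ}.

Among the applications, Theorem~\ref{t:functions} and the two corollaries are deduced as in \cite{CVZ}. Our proof of Theorem~\ref{t:hodge} uses only the scalar Laplacian. For Theorem~\ref{t:order} we keep the gauge iteration of \cite{CC,CVZ}, but a parity argument and one short computation replace the tables of harmonic $2$-forms. No result of \cite{CVZ} is used in the proofs.

\section{The ALG$^*$ model space}

Forms may be complex-valued. The operators $\nabla$, $*$, $d^*$ and $\Delta_0=dd^*+d^*d$ refer to $g_0$. We denote by $S^\mu$ the space of smooth tensors $\omega$, defined for large $r$, with $|\nabla^k\omega|=O(\fs^{\mu-k})$ for all $k$. We put $S^\infty=\bigcup_\mu S^\mu$.

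\subsection{The model metric}
Let $t=\log r$. The left-invariant vector fields
\[
D_0=\p_t,\qquad D_1=\p_{\theta_1}+\theta_2\p_{\theta_3},\qquad D_2=r\p_{\theta_2},\qquad D_3=b^{-1}rV\p_{\theta_3}
\]
are orthogonal and have length $\fs$. They preserve the measure $dm=\fs^{-2}\dvol_{g_0}=b\,dt\,d\theta_1d\theta_2d\theta_3$. Hence
\begin{equation}\label{e:scalar}
\fs^2\Delta_0=-\sum_aD_a^2\quad\text{on functions}.
\end{equation}

We identify a form with its vector of coefficients in the basis $E^I$, and let the $D_a$ act on these coefficients. The symbol $D^\alpha$ denotes a product of $|\alpha|$ of the $D_a$. We have
\begin{equation}\label{e:structure}
\begin{gathered}
dE^i=\frac b{2V}\,dt\wedge E^i\quad(i\le3),\qquad dE^4=-\frac b{2V}\,dt\wedge E^4+\frac bV\,d\theta_1\wedge E^3,\\
dt+\ii\,d\theta_1=z^{-1}V^{-1/2}(E^1+\ii E^2).
\end{gathered}
\end{equation}
By the Koszul formula, $\nabla_{D_a}=D_a+V^{-1}C_a(\theta_1)$ for matrices $C_a$ of trigonometric polynomials. Also $D_0\log\fs=1+b/(2V)$. It follows that
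\begin{equation}\label{e:norms}
\sum_{m\le k}\fs^m|\nabla^m\omega|\simeq\sum_{|\alpha|\le k}|D^\alpha\omega|,\qquad
\|\omega\|_{W^{k,2}_\mu}\simeq\sum_{|\alpha|\le k}\|\fs^{-\mu}D^\alpha\omega\|_{L^2(dm)},
\end{equation}
and that the curvature lies in $V^{-1}S^{-2}$. The Weitzenb\"ock formula and Definition~\ref{d:ALG} now give, on forms,
\begin{equation}\label{e:forms}
\fs^2\Delta_0=-\sum_aD_a^2+V^{-1}\sum_{|\alpha|\le1}A_\alpha D^\alpha,\qquad
\fs^2(\Delta_g-\Delta_0)=\sum_{|\alpha|\le2}B_\alpha D^\alpha,
\end{equation}
with matrices $A_\alpha\in S^0$ and $B_\alpha\in S^{-\fn}$. The weighted norms of $g$ and $g_0$ are equivalent near infinity.

For large $T$ and $h\in\Nil^3_\nu$, put $V_T=\kappa_0+bT$. In the coordinates $(t,\theta)$, define local diffeomorphisms
\begin{equation}\label{e:chart}
\psi_{T,h}(y)=\big(T+y_0,\ h\cdot(y_1,\ e^Ty_2,\ e^TV_Ty_3)\big),\qquad y\in Q=[-\tfrac12,\tfrac12]^4.
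\end{equation}
They pull the $D_a$ back to
\[
\p_{y_0},\qquad\p_{y_1}+V_T^{-1}y_2\p_{y_3},\qquad e^{y_0}\p_{y_2},\qquad e^{y_0}(b^{-1}+V_T^{-1}y_0)\p_{y_3}.
\]
These fields do not depend on $h$, and converge smoothly to a frame on $Q$ as $T\to\infty$.

\subsection{Hyperk\"ahler structure}
The self-dual forms
\begin{equation}\label{e:triple}
\omega_1=E^{12}+E^{34},\qquad\omega_2=E^{13}-E^{24},\qquad\omega_3=E^{14}+E^{23}
\end{equation}
are the parallel K\"ahler forms of the Gibbons--Hawking ansatz \cite{GH}. Thus $\omega_i=g_0(I_i\,\cdot,\cdot)$ for parallel complex structures with $I_1I_2=I_3$. Since wedge product with a K\"ahler form commutes with the Laplacian,
\begin{equation}\label{e:SD}
\Delta_0\sum_if_i\,\omega_i=\sum_i(\Delta_0f_i)\,\omega_i.
\end{equation}

\subsection{Quotients}\label{ss:quotients}
An isometry of $\hM$ preserves the distance to the inner boundary, and hence $r$ and $\p_r$. It therefore comes from a map of $\Nil^3_\nu$ which preserves $r^2Vd\theta_1^2+Vd\theta_2^2+V^{-1}\Theta^2$ for every $r$. The functions $r^2V$, $V$, $V^{-1}$ are linearly independent. So $\Gamma$ preserves $\fs$, and acts on each of $d\theta_1$ and $d\theta_2$ by signs.

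\subsection{Homogeneous forms}
The Hodge star preserves $\cP_q$, and \eqref{e:structure} shows that $d$ and $d^*$ map $\cP_q$ to $\cP_{q-1}$. An element of $\cP_q$ is $r^q$ times a Laurent polynomial in $V^{1/2}$ whose coefficients depend only on $\theta_1$. Hence
\begin{equation}\label{e:growth}
\cP_q\subset S^\lambda\ \text{ for }\lambda>q,\qquad\cP_q\cap S^\lambda=0\ \text{ for }\lambda<q.
\end{equation}
In particular, if a finite sum of forms $\omega_q\in\cP_q$ lies in $S^\lambda$, then $\omega_q=0$ for all $q>\lambda$. We put $\cP=\bigoplus_q\cP_q$.

\section{Weighted analysis on the model space}

In this section $\Delta$ stands for either $\Delta_0$ or $\Delta_g$, and $\|\cdot\|$ is the norm of $L^2(dm)$. Let $W^\infty_\mu$ be the space of forms which, near infinity, lie in $W^{k,2}_\mu$ for all $k$. Let $\Pi$ denote averaging over the fibres of $z:\hM\to\CC$, which are tori with coordinates $\theta_2,\theta_3$.

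\begin{lemma}\label{l:basic}
Let $\mu\in\RR$ and $k\ge0$.
\begin{enumerate}
\item[(a)] For $R$ large, independently of $\mu$ and $k$, and with $C$ independent of $R$,
\[
\|\omega\|_{W^{k+2,2}_\mu(r>2R)}\le C\big(\|\Delta\omega\|_{W^{k,2}_{\mu-2}(r>R)}+\|\omega\|_{L^2_\mu(r>R)}\big)
\]
whenever the right side is finite.
\item[(b)] $W^\infty_\mu\subset S^\mu\subset W^\infty_\lambda$ for all $\lambda>\mu$.
\item[(c)] On functions, $\Pi$ commutes with the $D_a$, and on each fibre
\begin{equation}\label{e:poincare}
\int|u-\Pi u|^2\le Cr^{-2}\int\big(|D_2u|^2+|D_3u|^2\big).
\end{equation}
If $u\in S^\infty$, then $u-\Pi u\in S^{-N}$ for every $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the charts \eqref{e:chart}, the operator $\fs^2\Delta$ is uniformly elliptic, with coefficients uniformly bounded in every $C^l$. Interior regularity gives
\[
\int_{\frac12Q}\sum_{|\alpha|\le k+2}|D^\alpha\omega|^2\circ\psi_{T,h}\,dy\le C\int_Q\Big(\sum_{|\alpha|\le k}|D^\alpha(\fs^2\Delta\omega)|^2+|\omega|^2\Big)\circ\psi_{T,h}\,dy.
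\]
Integrate over $h\in\Nil^3_\nu$. Right translations preserve the measure, so for fixed $y$ this gives an integral over the level set $t=T+y_0$. Now multiply by $\fs(e^T)^{-2\mu}$ and integrate over $T>\log R+\frac12$.

(b) The fields $D_0,D_1,r^{-1}D_2,(rV)^{-1}D_3$ form a $t$-independent frame. Hence $\sum_{|\alpha|\le3}\|D^\alpha u\|$, taken over $[T,T+1]\times\Nil^3_\nu$, controls the ordinary $H^3$ norm there, uniformly in $T$. The Sobolev embedding gives the first inclusion. The second holds because $\int^\infty\fs^{2(\mu-\lambda)}dt<\infty$.

(c) On each level set of $t$, the map $\Pi$ is the orthogonal projection onto the functions of $\theta_1$. The skew-adjoint operators $D_1,D_2,D_3$ preserve this subspace, so they commute with $\Pi$. So does $D_0$. With the metric $d\theta_2^2+d\theta_3^2$, the fibres over $0\le\theta_1\le2\pi$ form a compact family of flat tori, and \eqref{e:poincare} is their Poincar\'e inequality. Finally, let $v=u-\Pi u$. Applying \eqref{e:poincare} to each $D^\alpha v$ shows that $v\in W^\infty_\lambda$ implies $v\in W^\infty_{\lambda-1/2}$. Iterate and use (b).
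\end{proof}

\begin{proposition}\label{p:estimate}
Let $\mu\notin\ZZ$. For $R$ large, all smooth forms with compact support in $\{r>R\}$ satisfy
\[
\|\omega\|_{W^{2,2}_\mu}\le C\|\Delta\omega\|_{L^2_{\mu-2}}.
\]
\end{proposition}

\begin{proof}
Put $u=\fs^{-\mu}\omega$ and $P=-(D_0+\mu)^2-D_1^2-D_2^2-D_3^2$. Since $\fs^{-\mu}D_0\fs^\mu=D_0+\mu+\mu b/(2V)$, formula \eqref{e:forms} gives
\[
|Pu-\fs^{2-\mu}\Delta\omega|\le CV^{-1}\sum_{|\alpha|\le2}|D^\alpha u|.
\]
The average $\Pi u$ is a compactly supported vector-valued function on the cylinder $\RR_t\times S^1_{\theta_1}$, and
\[
\Pi Pu=-\big((\p_t+\mu)^2+\p_{\theta_1}^2\big)\Pi u.
\]
At the frequency $(\xi,j)\in\RR\times\ZZ$, this operator has symbol $(j-\mu-\ii\xi)(j+\mu+\ii\xi)$, whose modulus is at least $\dist(\mu,\ZZ)^2$. Plancherel's theorem and \eqref{e:poincare} therefore give
\[
\|u\|\le\|\Pi u\|+\|u-\Pi u\|\le\dist(\mu,\ZZ)^{-2}\|Pu\|+CR^{-1}\big(\|D_2u\|+\|D_3u\|\big).
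\]
Combining this with Lemma~\ref{l:basic}(a) on $\{r>R/2\}$, we obtain
\[
\|\omega\|_{W^{2,2}_\mu}\le C\|\Delta\omega\|_{L^2_{\mu-2}}+CV(R)^{-1}\|\omega\|_{W^{2,2}_\mu}
\]
with $C$ independent of $R$. For large $R$ the last term is absorbed.
\end{proof}

\begin{corollary}\label{c:solve}
Let $\mu\notin\ZZ$ and let $R$ be large. For every $f\in L^2_{\mu-2}(r>R)$ there is $u\in L^2_\mu(r>R)$ with $\Delta u=f$. Consequently, if $f\in S^{\lambda-2}$ and $\tau>\lambda$ is any real number, then $f=\Delta u$ near infinity for some $u\in S^\tau$.
\end{corollary}

\begin{proof}
Under the $L^2$ pairing of the metric in question, the dual of $L^2_\mu$ is $L^2_{-\mu-2}$. Proposition~\ref{p:estimate}, with weight $-\mu$, gives
\[
\Big|\int\langle f,\eta\rangle\Big|\le C\|f\|_{L^2_{\mu-2}}\|\Delta\eta\|_{L^2_{-\mu-2}}\qquad\text{for }\eta\in C_c^\infty(r>R).
\]
By the Hahn--Banach theorem, the functional $\Delta\eta\mapsto\int\langle f,\eta\rangle$ is represented by some $u\in L^2_\mu$, and then $\Delta u=f$. For the last assertion, choose a non-integer $\mu\in(\lambda,\tau)$ and apply Lemma~\ref{l:basic}(a) and (b).
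\end{proof}

We now come to the asymptotics. Call a form $\omega\in S^\infty$ \emph{polyharmonic} if $\Delta_0^m\omega=0$ near infinity for some $m$. Say that $\omega$ \emph{has an expansion} if $\omega\in\cP+S^{-N}$ for every $N$. Both properties are preserved by sums and by $d$, $d^*$ and $*$.

\begin{lemma}\label{l:poly}
Every polyharmonic form has an expansion.
\end{lemma}

\begin{proof}
\noindent\textbf{Step 1: functions.}
Let $\cQ=\CC[z^{\pm1},\bar z^{\pm1},V]\subset\cP$. For a polynomial $F$, formula \eqref{e:scalar} gives
\[
\fs^2\Delta_0\big(z^j\bar z^lF(t)\big)=-z^j\bar z^l(\p_t+2j)(\p_t+2l)F.
\]
The operator $(\p_t+2j)(\p_t+2l)$ is surjective on polynomials, and $\fs^2=z\bar zV\in\cQ$. Hence $\cQ\subset\Delta_0\cQ$.

We show by induction on $m$ that if $f\in S^\infty$ and $\Delta_0^mf=0$, then $f\in\cQ+S^{-N}$ for every $N$. For $m=1$, the average $\Pi f$ is an ordinary harmonic function of polynomial growth outside a disc in $\CC$. Thus
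\begin{equation}\label{e:laurent}
\Pi f=A+BV+\sum_{j\ne0}(a_jz^j+a_j'\bar z^j),
\end{equation}
with finitely many positive $j$. Since $f-\Pi f\in S^{-N}$ by Lemma~\ref{l:basic}(c), the claim follows. For $m>1$, the inductive hypothesis gives $\Delta_0f\in\cQ+S^{-N-3}$. By Corollary~\ref{c:solve} and $\cQ\subset\Delta_0\cQ$, there is $f_1\in\cQ+S^{-N}$ with $\Delta_0f_1=\Delta_0f$. Now apply the case $m=1$ to $f-f_1$.

\smallskip
\noindent\textbf{Step 2: forms.}
By Step 1 and \eqref{e:SD}, the lemma holds for functions, $4$-forms and self-dual $2$-forms. Given any polyharmonic $\omega$, use Corollary~\ref{c:solve} to write $\omega=\Delta_0\xi$ with $\xi\in S^\infty$. Then $\xi$ is polyharmonic too. If $\omega$ is a $1$-form, then $d^*{*}d\xi=0$, so
\[
\omega=d(d^*\xi)+d^*(d\xi+*d\xi).
\]
The forms in parentheses are a polyharmonic function and a polyharmonic self-dual form. This proves the lemma for $1$-forms, and so by $*$ for $3$-forms. If $\omega$ is a $2$-form, then
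\[
\omega=d(d^*\xi)+d^*(d\xi),
\]
and the forms in parentheses are polyharmonic of degrees $1$ and $3$.
\end{proof}

\begin{proposition}\label{p:expansion}
Let $\omega\in S^\mu$ be a $p$-form with $\Delta_0\omega\in S^{\lambda-2}$, and let $\tau>\lambda$. Then
\[
\omega\in\bigoplus_{\tau\le q\le\mu}\cZ^p_q+S^\tau.
\]
\end{proposition}

\begin{proof}
We may assume $\tau<\mu$. By Corollary~\ref{c:solve}, there is $\xi\in S^\tau$ such that $\omega-\xi$ is harmonic. Lemma~\ref{l:poly} gives finitely many $\omega_q\in\cP_q$ with $\omega-\xi-\sum\omega_q\in S^{\tau-1}$. Thus $\sum\omega_q\in S^\mu$ and $\sum\Delta_0\omega_q\in S^{\tau-3}$. By \eqref{e:growth}, $\omega_q=0$ for $q>\mu$, and $\Delta_0\omega_q=0$ for $q\ge\tau$. The terms with $q<\tau$ lie in $S^\tau$.
\end{proof}

By \eqref{e:laurent} and \eqref{e:growth}, $\cZ^0_0$ is spanned by $1,V$, and $\cZ^0_q$ is spanned by $z^q,\bar z^q$ for $q\ne0$.

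\begin{remark}\label{r:dim}
This remark is not used later. The appendix of \cite{CVZ} tabulates bases of the spaces $\cZ^p_q$ for $p\le2$. We do not rederive the tables, but we check that $\dim\cZ^p_q=2\binom4p$, so that any $2\binom4p$ independent harmonic $p$-forms in $\cP_q$ are a basis.

Let $F^I$ run over the wedge products of degree $p$ of $E^1\pm\ii E^2,E^3,E^4$. Choose $n_I\in\{0,\pm1\}$ so that $e^{-\ii n_I\theta_1}F^I$ is left-invariant. For fixed $j\in\ZZ$ and $\omega=\sum u_I(t)e^{\ii(j-n_I)\theta_1}F^I$, the equation $\Delta_0\omega=0$ is a linear system
\[
u_I''=(j-n_I)^2u_I+O(V^{-1})(|u|+|u'|).
\]
Perron's theorem \cite[Chapter~X]{Hartman} states that a linear system whose coefficients tend to constants has the Lyapunov exponents of the limiting system, with multiplicity. Here these are the numbers $\pm(j-n_I)$. By Proposition~\ref{p:expansion}, a solution with exponent $q$ has its leading term in $\cZ^p_q$. So the multiplicity of $q$ is the dimension of the $j$th Fourier component of $\cZ^p_q$. Summing over $j$ gives $2\binom4p$.
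\end{remark}

\section{Weighted analysis on ALG$^*$ manifolds}

Lemma~\ref{l:basic}(a) and interior regularity on a compact set give, for any $\mu\in\RR$,
\begin{equation}\label{e:global}
\|\omega\|_{W^{k+2,2}_\mu(X)}\le C\big(\|\Delta_g\omega\|_{W^{k,2}_{\mu-2}(X)}+\|\omega\|_{L^2_\mu(X)}\big)
\end{equation}
whenever the right side is finite. Translates in $t$ of a fixed cutoff function show, by \eqref{e:norms}, that $C_c^\infty$ is dense in $W^{k,2}_\mu(X)$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose $R$ so that Proposition~\ref{p:estimate} and Corollary~\ref{c:solve} hold on $\{r>R/2\}$. Let $\chi=\chi(r)$ be smooth, with $\chi=0$ for $r\le R$ and $\chi=1$ for $r\ge2R$.

For (1), apply Proposition~\ref{p:estimate} to $\chi\omega$, which is allowed by density. This gives
\[
\|\omega\|_{L^2_\mu}\le C\big(\|\Delta_g\omega\|_{L^2_{\mu-2}}+\|\omega\|_{W^{1,2}(r\le2R)}\big).
\]
Bound the last term by the interior estimate on $\{r\le3R\}$, and substitute in \eqref{e:global}.

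For (2), the restriction map $W^{k+2,2}_\mu\to L^2(r\le3R)$ is compact. So (1) implies that $\Delta_g$ has finite-dimensional kernel and closed range. The kernel is $\cH^p_\mu$ by \eqref{e:global}. Replacing $\mu$ by $-\mu$, we see that $\cH^p_{-\mu}$ is finite-dimensional as well. When $k=0$, density shows that the annihilator of the range in $(L^2_{\mu-2})^*=L^2_{-\mu}$ consists of the weakly harmonic forms, so it equals $\cH^p_{-\mu}$. This proves (2) for $k=0$, and \eqref{e:global} gives it for all $k$.

For (3), solve $\Delta_gu=\omega$ on $\{r>R/2\}\subset\hM$ by Corollary~\ref{c:solve}, and average $u$ over $\Gamma$. Then $\xi=\chi u$ lies in $W^{k+2,2}_\mu(X)$ by Lemma~\ref{l:basic}(a).

For (4), Lemma~\ref{l:basic} gives $\omega\in S^\mu$. Hence, by \eqref{e:forms},
\[
\Delta_0\omega=(\Delta_0-\Delta_g)\omega\in S^{\mu-\fn-2}.
\]
Choose $\tau\in(\mu-\fn,\mu-\delta)$ so that $[\tau,\mu-\delta)$ contains no integer. Apply Proposition~\ref{p:expansion}, and note that $S^\tau\subset W^\infty_{\mu-\delta}$.
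\end{proof}

\begin{remark}
The radius in (3) is immaterial. By unique continuation \cite{Aronszajn}, a nonzero harmonic form on $X$ cannot vanish on a nonempty open set $U$. So $\omega$ can be modified inside $U$ to satisfy the finitely many conditions in (2).
\end{remark}

\section{Applications}

\subsection{Harmonic functions}

\begin{lemma}\label{l:poisson}
Let $f\in C^\infty(X)$ lie in $S^{\lambda-2}$, and let $\mu>\max\{\lambda,0\}$. Then $f=\Delta_gu$ on $X$ for some smooth function $u\in S^\mu$.
\end{lemma}

\begin{proof}
Decreasing $\mu$, we may assume $\mu\notin\ZZ$. Functions in $\cH^0_{-\mu}$ tend to zero by Lemma~\ref{l:basic}, so they vanish by the maximum principle. Theorem~\ref{t:main}(2) gives $u\in W^{2,2}_\mu$, and $u\in S^\mu$ by \eqref{e:global} and Lemma~\ref{l:basic}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:functions}]
Since $z^k\in S^k$ and $\Delta_0z^k=0$, we have $\Delta_g(\chi z^k)\in S^{k-\fn-2}$. Lemma~\ref{l:poisson} gives $u\in S^{k-\epsilon}$ with $\Delta_gu=\Delta_g(\chi z^k)$. Take $h_k=\chi z^k-u$.
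\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:gamma}]
If $\Ric_g\ge0$, the squared norm of a harmonic $1$-form is subharmonic by Bochner's formula. So a harmonic $1$-form that tends to zero must vanish. If $\Gamma=\{e\}$, this applies to $dh_1\in dz+S^{-\epsilon}$, because $|dz|=O(V^{-1/2})$. But $h_1$ is unbounded, a contradiction.
\end{proof}

\subsection{Hodge theory in degree one}

\begin{proof}[Proof of Theorem~\ref{t:hodge}]
Let $\eta$ be a closed real $1$-form on $X$. Since $\Nil^3_\nu$ is a circle bundle of nonzero degree over a torus, its first cohomology is spanned by $d\theta_1$ and $d\theta_2$. So on $\hM$ we can write
\[
\eta=a\,d\theta_1+c\,d\theta_2+df.
\]
By Subsection~\ref{ss:quotients}, averaging over $\Gamma$ makes each term invariant. In particular $c\,d\theta_2\in\cW^1$. Subtracting $d(\chi f)$, we may assume that $f=0$ near infinity. There $\eta\in S^0$, and $d^*\eta=0$ by \eqref{e:scalar}, so $d^*_g\eta\in S^{-1-\fn}$. Lemma~\ref{l:poisson} gives a real function $u\in S^{1-\epsilon}$ with $\Delta_gu=d_g^*\eta$. As $|d\theta_1|=\fs^{-1}$, the form $\eta-du$ is a representative of the required kind.

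The difference of two such representatives is $du$, with $u$ harmonic. Since $d\theta_2(\p_t)=0$, we have $\p_tu=O(\fs^{1-\epsilon})$. Hence $u=O(\fs^{1-\epsilon})$, and $u\in L^2_\mu$ for some $\mu\in(0,1)$. Applying Theorem~\ref{t:main}(4) finitely many times, until the weight lies in $(-1,0)$, we find
\[
u=A+BV+o(1)
\]
for constants $A,B$. Thus $u$ tends to $+\infty$, to $-\infty$ or to $A$ at infinity. In each case it attains a maximum or a minimum, so it is constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:betti}]
Since $|d\theta_2|=V^{-1/2}$, the representatives in Theorem~\ref{t:hodge} tend to zero. They vanish by the Bochner argument above.
\end{proof}

\subsection{The order of ALG$^*$ gravitational instantons}
Let $\eta_i=\Phi^*\omega_i^X-\omega_i$. These forms are closed and $\iota$-invariant. A superscript $+$ denotes the self-dual part with respect to $g_0$. We first fix the gauge.

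\begin{lemma}\label{l:gauge}
Suppose that $\eta_i\in S^{-\epsilon}$ for all $i$, and let $0<\sigma<\epsilon$. After composing $\Phi$ with a diffeomorphism of $\hM/\iota$, we have $\eta_i\in S^{-\sigma}$ and $\eta_i^+\in S^{-2\sigma}$.
\end{lemma}

\begin{proof}
Write $\eta_i^+=\sum_jA_{ij}\omega_j$. The matrix of $4$-forms $(\omega_i+\eta_i)\wedge(\omega_j+\eta_j)$ is scalar, so $A+A^T$ is scalar modulo $S^{-2\epsilon}$. Hence there are real $\iota$-invariant functions $a_0,\dots,a_3\in S^{-\epsilon}$ with
\[
A_{ij}\equiv a_0\delta_{ij}+\sum_{l=1}^3\varepsilon_{ilj}a_l\pmod{S^{-2\epsilon}},
\]
where $\varepsilon_{ilj}$ is the alternating symbol.

For any vector field $Y$ we have $\cL_Y\omega_i=d(I_iY)^\flat$. For a function $f$, this gives
\[
(\cL_{\nabla f}\omega_i)^+=-\tfrac12(\Delta_0f)\,\omega_i,\qquad\cL_{I_l\nabla f}\omega_i=\sum_j\varepsilon_{ilj}\cL_{\nabla f}\omega_j.
\]
Indeed, $d(I_i\nabla f)^\flat$ has type $(1,1)$ for $I_i$, so its self-dual part is a multiple of $\omega_i$. The multiple is found from $\cL_{\nabla f}\omega_i^2=-(\Delta_0f)\omega_i^2$. The second identity follows from $I_iI_l=-\delta_{il}+\sum_j\varepsilon_{ilj}I_j$.

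By Corollary~\ref{c:solve}, there are real $f_0,\dots,f_3\in S^{2-\sigma}$ with $\Delta_0f_l=2a_l$ near infinity. Average them over $\iota$ and cut them off away from the inner boundary. Then $Y=\nabla f_0+\sum_{l=1}^3I_l\nabla f_l\in S^{1-\sigma}$ is $\iota$-invariant, and
\begin{equation}\label{e:cancel}
(\eta_i+\cL_Y\omega_i)^+\in S^{-2\epsilon}.
\end{equation}
In the charts \eqref{e:chart}, every $C^k$ norm of $Y$ is $O(\fs^{-\sigma})$. So its flow $\varphi_s$ is complete, and $\varphi_s^*$ preserves each $S^\lambda$, with bounds uniform for $0\le s\le1$. Also $\cL_YS^\lambda\subset S^{\lambda-\sigma}$. By Taylor's formula, replacing $\Phi$ with $\Phi\circ\varphi_1$ replaces $\eta_i$ with
\[
\eta_i+\cL_Y\omega_i+\int_0^1\varphi_s^*\big(\cL_Y\eta_i+(1-s)\cL_Y^2\omega_i\big)\,ds.
\]
The integral lies in $S^{-2\sigma}$, so \eqref{e:cancel} finishes the proof.
\end{proof}

The next lemma determines the power of $V$ in the leading term. It uses the standard description of anti-self-dual forms on a Gibbons--Hawking space.

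\begin{lemma}\label{l:ASD}
A closed anti-self-dual form $\zeta\in\cP_{-2}$ lies in $S^{-2}=r^{-2}V^{-1}S^0$.
\end{lemma}

\begin{proof}
Let $\star$ be the Hodge star of $dx^2+dy^2+d\theta_2^2$, so that $d\Theta=\star dV$. Write
\[
\zeta=\beta\wedge\Theta-V\star\beta,\qquad\beta=\beta_1dx+\beta_2dy+\beta_3d\theta_2.
\]
Up to sign, the $\beta_i$ are the coefficients of $\zeta$ in the basis $E^I$. So they are functions of $z$, and are $O(r^{-3/2})$. We compute
\[
0=d\zeta=d\beta\wedge\Theta-V^{-1}d(V^2\star\beta),
\]
and the two terms vanish separately. From $d\beta=0$ and the decay, we get $\beta_3=0$, and the integral of $\beta$ over $|z|=r$ is zero. Hence $\beta=df$ for a function $f=O(r^{-1/2})$ of $z$. Since $V$ is harmonic,
\[
0=d(V^2\star df)=V\,d\star d(Vf).
\]
So $Vf$ is harmonic outside a disc in $\CC$ and tends to zero. Its Laurent series gives $Vf\in r^{-1}S^0$. Therefore $\beta_1=\p_xf$ and $\beta_2=\p_yf$ lie in $r^{-2}V^{-1}S^0$.
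\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:order}]
Suppose that $\eta_i\in S^{-\epsilon}$ for all $i$, as holds initially with $\epsilon=\fn$. Let $0<\tau<\min\{2\epsilon,3\}$, and apply Lemma~\ref{l:gauge} with $\tau/2<\sigma<\epsilon$. Since $d\eta_i=0$ and $*\eta_i=2\eta_i^+-\eta_i$, we get
\[
\Delta_0\eta_i=-2\,d{*}d\eta_i^+\in S^{-2\sigma-2}.
\]
By Proposition~\ref{p:expansion}, $\eta_i\in\bigoplus_{-\tau\le q<0}\cZ^2_q+S^{-\tau}$. Now $\iota$ changes the sign of $z$ and of each $E^j$, so it acts on $\cZ^2_q$ by $(-1)^q$. Averaging over $\iota$ therefore removes the term with $q=-1$.

If $\tau<2$, we conclude that $\eta_i\in S^{-\tau}$. After finitely many such steps we may thus assume $\epsilon>1$. One more step, now with $\tau>2$, gives
\[
\eta_i\in\zeta_i+S^{-\tau},\qquad\zeta_i\in\cZ^2_{-2},\qquad\eta_i^+\in S^{-\tau}.
\]
By \eqref{e:growth},
\[
d\zeta_i\in\cP_{-3}\cap S^{-\tau-1}=0,\qquad\zeta_i^+\in\cP_{-2}\cap S^{-\tau}=0.
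\]
Lemma~\ref{l:ASD} then shows that $\eta_i\in S^{-2}$ for the final diffeomorphism $\Phi'$. Viewing $2$-tensors as maps from vectors to covectors, we have $g=\omega_1^X(\omega_2^X)^{-1}\omega_3^X$, and likewise for $g_0$. Hence $\Phi'^*g-g_0\in S^{-2}$ as well.
\end{proof}

\end{document}
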